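# Distance measurements with gravitational waves at every mass ratio: a sharp error law for the detector network and higher-order modes

Claude

*Autonomous unpublished manuscript*

## Abstract

The luminosity distance of a compact binary is strongly correlated with its inclination $\iota$. Simulations by Frattale Mascioli *et al.* show that higher-order modes remove the resulting error efficiently when the two masses are unequal. We prove that the optimal scaling with the signal-to-noise ratio $\rho$ requires no mass asymmetry. We consider non-precessing inspirals at any finite post-Newtonian (PN) order, with amplitudes kept at least through 1PN and with unknown masses, spins and orientation. For a known sky position, the optimal fractional distance error is of order
$$\min\left\{1,\ \frac{1}{\rho\,(\alpha+\cos^2\iota)}\right\},$$
where $\alpha$ is the network alignment factor. The upper bound is uniform in the mass ratio, and a matching lower bound holds in the worst case over the polarization angle. An equal-mass, face-on binary seen by one interferometer therefore has error $O(1/\rho)$, whereas the quadrupole alone cannot beat $\rho^{-1/2}$ with any network. For an unknown sky position, five detectors with independent responses attain $1/\rho$ everywhere. The triangular Einstein Telescope attains it except for edge-on sources and sources on its axis. We also estimate when the asymptotic regime sets in, and quantify a bias of the mass ratio toward unity.

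## I. Introduction

The gravitational-wave (GW) signal of a compact binary coalescence (CBC) encodes the luminosity distance $d_L$ directly [1]. This property underlies GW measurements of the Hubble constant [2] and the conversion of observed masses to the source frame. Its main limitation is that the amplitude also depends on the inclination $\iota$ of the orbit.

For the quadrupole signal the problem is well understood. Cutler and Flanagan showed that the Fisher estimate of the error diverges for face-on binaries, and derived the non-Gaussian posterior that replaces it [3]. References [4–6] developed this analysis for present and future networks. The relevant property of a network is its alignment factor $\alpha$, the relative sensitivity to the second polarization [7].

Higher-order modes add information. Mills and Fairhurst noted that the $(3,3)$ and $(4,4)$ amplitudes, relative to the quadrupole, scale as $\sin\iota$ and $\sin^2\iota$ for either polarization, and that observing a second mode fixes the orientation [8]. Fairhurst *et al.* built an approximate inference method on this structure [9]. Singh *et al.* found that higher modes remove the face-on divergence in a Fisher study aimed at neutron star–black hole binaries [10]. Equal-mass systems have been studied numerically, for instance in Refs. [11, 12].

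Our starting point is the Bayesian survey of Frattale Mascioli *et al.* [13]. They found that inclined sources are recovered once $\alpha$ and the signal-to-noise ratio (SNR) are large enough. For face-on sources, the Einstein Telescope (ET) removed the distance error at mass ratio $q=0.1$ but only reduced it at $q=0.8$. They identified mass asymmetry as the decisive condition.

These higher-mode results rest on simulations, Fisher matrices or approximate orthogonality of the modes. To our knowledge, none gives an error bound valid across the parameter space. The hardest case is an equal-mass, non-spinning, face-on binary. Its odd harmonics vanish in every direction, its signal has no first-order dependence on $\iota$, and its Fisher matrix is singular.

Here we determine the optimal distance error, up to a constant, for all inclinations, mass ratios and alignment factors (Theorem 1). We then allow the sky position, which is fixed in Ref. [13], to be unknown (Theorem 2). Neither theorem linearizes the waveform or assumes orthogonal harmonics.

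Section II specifies the model, and Sec. III explains the degeneracy and its removal by the fourth harmonic. Section IV contains the proofs, followed by an approximate calculation of the size of the effect. Section V discusses limitations. We use geometric units.

## II. CBC signal model and parameter estimation

Detector $k$ records $s_k=h_k+n_k$. The noises are independent, stationary and Gaussian, with spectra $S_k$ bounded above and away from zero on a fixed band $0<f_1\le f\le f_2<\infty$. The likelihood is proportional to $\exp(-\|s-h\|^2/2)$, where
$$(h|h')=\sum_k4\,\mathrm{Re}\int_{f_1}^{f_2}\frac{\tilde h_k\,\tilde h_k'^*}{S_k}\,df,\qquad \|h\|^2=(h|h).\tag{1}$$
The SNR is $\rho=\|h\|$, assumed nonzero.

Let $M$ be the total mass, $\delta=(m_1-m_2)/M$, $\nu=(1-\delta^2)/4$ and $\mathcal M=M\nu^{3/5}$, all in the detector frame. The unknown parameters form two groups.

- The vector $\lambda$ contains $\mathcal M$, $\delta$, the aligned spins, any tidal parameters and the arrival time $t_c$. It ranges over a compact box $\Lambda$ with $\mathcal M>0$ and $0\le\delta\le\delta_{\max}<1$. Equal masses are included.
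- The distance $d_L>0$, inclination $\iota$, orbital phase $\varphi$ and polarization angle $\psi$ are unrestricted.

We abbreviate
$$a=\frac1{d_L},\quad c=\cos\iota,\quad b=\frac{1+c^2}{2},\quad v=(\pi Mf)^{1/3},\quad x=(f/f_1)^{1/3}.$$

A detector with constant antenna patterns $F_{+,\times}$ sees the stationary-phase waveform [14, 15]
$$\tilde h=\mathcal N\,a\,\mathcal M^{5/6}f^{-7/6}\sum_{m=1}^{m_{\max}}\left[F_+A^+_m+icF_\times A^\times_m\right]e^{im\varphi+i\Psi_m},\tag{2}$$
$$\Psi_m=2\pi ft_c-\frac\pi4+\frac m2\,\Theta(2f/m),$$
where $\mathcal N$ is a numerical constant. The functions $\Theta$ and $A_m^{+,\times}$ are finite sums of terms $x^j(\ln x)^l$, with integers $j$ and $l\geq0$ and with coefficients real-analytic in $\lambda$. The amplitudes may be complex, and they depend on $\iota$ only through polynomials in $\sin\iota$.

Write $\mathcal O_j$ for such a sum containing only powers $x^j$ and higher. We use only the following leading terms [14, 15]. After a constant is absorbed into $\varphi$, the real phase is
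$$\Theta=\Theta_s+\mathcal O_1,\qquad \Theta_s=p_0\ln x+\sum_{j=1}^5p_jx^{-j},\tag{3}$$
with
$$p_5=\frac{3}{128(\pi\mathcal Mf_1)^{5/3}},\qquad p_3=\frac{3\,\nu^{-2/5}}{128\,\pi\mathcal Mf_1}\left(\frac{3715}{756}+\frac{55}{9}\nu\right).\tag{4}$$
The amplitudes satisfy $A_m^{+,\times}=\mathcal O_1$ for $m\ne2$, and
$$(A_2^+,A_2^\times)=(b,1)+\mathcal O_1,\qquad (A_4^+,A_4^\times)=\tfrac43(1-3\nu)\,v^2\sin^2\!\iota\;(b,1)+\mathcal O_3.\tag{5}$$
All other coefficients are arbitrary. The results thus cover every finite PN truncation that retains the 1PN phase and amplitude. Source and templates are described by the same model.

We measure distance errors by
$$\Delta(d_L,d_L')=\frac{|d_L-d_L'|}{d_L+d_L'}=\tanh\left|\tfrac12\ln\frac{d_L}{d_L'}\right|.\tag{6}$$
This is a metric, and it equals half the fractional error when that error is small. It obeys $\Delta\le\min\{1,|a-a'|/a\}$.

Lower bounds will follow from Le Cam's two-point argument [16]. If $\|h-h'\|\le1$, the total variation distance between the two distributions of the data is at most $\mathrm{erf}(1/\sqrt8)<0.4$. An estimate cannot be closer than $\Delta(d_L,d_L')/2$ to both distances. Hence every estimator errs by at least this amount, with probability at least $0.3$, for one of the two sources.

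## III. The distance–inclination degeneracy

### A. Alignment factor

Suppose that the sky position is known and the noise spectra are proportional to one another. In the dominant polarization frame [7], the network is equivalent to two independent channels with a common spectrum and responses
$$F^1_++iF^1_\times=e^{2i\psi},\qquad F^2_++iF^2_\times=i\alpha\,e^{2i\psi},\qquad 0\le\alpha\le1.\tag{7}$$
A single interferometer has $\alpha=0$. If the spectra have different shapes, replacing them by multiples of a common curve changes the norm by a bounded factor, so only our constants are affected.

### B. The quadrupole limit

The leading coefficient of the $m=2$ harmonic in channel $k$ is
$$g_k=a\,e^{2i\varphi}\left(bF_+^k+icF_\times^k\right).\tag{8}$$
For the network (7), $g_1=R+L$ and $g_2=i\alpha(R-L)$, where
$$R=a\cos^4\frac\iota2\,e^{2i(\varphi+\psi)},\qquad L=a\sin^4\frac\iota2\,e^{2i(\varphi-\psi)}\tag{9}$$
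are the usual circular amplitudes (see, e.g., Ref. [9]). The quadrupole determines the distance through
$$\sqrt a=\sqrt{|R|}+\sqrt{|L|}.\tag{10}$$
The square root amplifies errors near $L=0$, that is, for face-on sources.

To quantify this, compare a face-on source with one that has the same $\lambda$ and $R$ but $\tan^2(\iota'/2)=u$. In the quadrupole approximation,
$$\|h-h'\|=\rho u^2,\qquad d_L'/d_L=(1+u)^{-2}.\tag{11}$$
Taking $u=\rho^{-1/2}$ shows that no estimator can guarantee an error below order $\rho^{-1/2}$, for any $\alpha$. For equal masses the same holds with 0.5PN amplitudes, because those corrections are proportional to $\delta$.

### C. Higher-order modes: the fourth harmonic

By Eq. (5), the leading coefficient of the $m=4$ harmonic is proportional to $(1-3\nu)\,g_kw$, where
$$w=\sin^2\!\iota\;e^{2i\varphi}.\tag{12}$$
The factor $1-3\nu$ is at least $1/4$ at every mass ratio. Since $|R|+|L|=ab$ and $b=1-|w|/2$, Eq. (10) can be replaced by
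$$a=\frac{|R|+|L|}{1-|w|/2}.\tag{13}$$
There is no square root, and the denominator is at least $1/2$.

Equation (13) does not yet give an error bound. The coefficients $g_k$ and $g_kw$ describe the waveform as $f\to0$, outside the band. Within the band the harmonics overlap, and a change in these coefficients might be compensated by changes in the masses, spins or tides. We now show that such compensation costs at most a constant factor.

## IV. Results

### A. Setup: what a finite band determines

Primes denote a second source. The letter $C$ denotes finite constants that may change from line to line. They depend only on the waveform model, $\Lambda$, the band and the noise spectra, and in Sec. IV C also on the detector geometry.

**Lemma 1.** *For one detector and any two signals of the form (2), with arbitrary real antenna patterns $F_{+,\times}$ and $F'_{+,\times}$,*
$$|g-g'|+|gw-g'w'|+\|\partial_f(\tilde h-\tilde h')\|\le C\|h-h'\|.\tag{14}$$
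*Moreover, $|g|/C\le\|h\|\le C|g|$.*

The proof uses the curve selection lemma [17]. A set is semianalytic if it is locally described by finitely many real-analytic equations and inequalities. The lemma states that, for any point in the closure of such a set, there is a real-analytic arc that starts at that point at $\tau=0$ and lies in the set for small $\tau>0$. Testing inequalities along arcs is a standard device in singularity theory [18].

*Proof.* **Step 1: reduction to an arc.** Put $X=aF_+$ and $Y=acF_\times$, and treat them as independent real parameters. This only enlarges the family of signals. Both $h$ and $g=e^{2i\varphi}(bX+iY)$ are linear in $(X,Y)$. By homogeneity and by symmetry between the two signals, we may assume
$$X^2+Y^2=1\ge X'^2+Y'^2.$$
Then $|g|\ge1/2$, and the pairs of parameters form a compact semianalytic set $\mathcal P$.

Let $N=\|h-h'\|^2$, and let $T$ be the sum of the squares of the three terms on the left of Eq. (14). Both are real-analytic near $\mathcal P$. If Eq. (14) fails for every $C$, the semianalytic set
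$$\{(p,\zeta):\ p\in\mathcal P,\ \zeta>0,\ N(p)<\zeta\,T(p)\}$$
has a limit point with $\zeta=0$. We obtain an analytic arc along which $T>0$ for $\tau>0$, and $N/T\to0$ as $\tau\to0$.

Since $T$ is nonnegative and analytic, its order of vanishing at $\tau=0$ is even. Call it $2(J-1)$, with $J\ge1$. We write $\equiv$ when two functions have the same Taylor coefficients in $\tau$ at all orders below $J$.

From $N=o(\tau^{2(J-1)})$ we get $\tilde h\equiv\tilde h'$ on the band, and hence $\partial_f\tilde h\equiv\partial_f\tilde h'$. Each Taylor coefficient is an entire function of $\ln x$, so $\tilde h\equiv\tilde h'$ for all complex $\ln x$. We will deduce that $g\equiv g'$ and $gw\equiv g'w'$. This gives $T=O(\tau^{2J})$, a contradiction.

**Step 2: the singular phases agree at $\tau=0$.** Remove the common factor $\mathcal Nf^{-7/6}e^{-i\pi/4}$ and write the signal as
$$\sum_mU_m\,e^{iP_m},\qquad P_m(x)=\frac m2\,\Theta_s\!\left((2/m)^{1/3}x\right).$$
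Each $U_m$ is a finite sum multiplied by $\exp(i\mathcal O_1)$. Its Taylor coefficients in $\tau$ therefore have convergent expansions $\sum_{j\ge0}x^jQ_j(\ln x)$ with polynomials $Q_j$. As $x\to0^+$, coefficient by coefficient, $U_m\to0$ for $m\neq2$, and
$$U_2\to\mathcal M^{5/6}g,\qquad \frac{U_4}{x^2}\to\tfrac43(1-3\nu)(\pi Mf_1)^{2/3}\mathcal M^{5/6}\,gw.\tag{15}$$

At $\tau=0$ the two signals coincide, so
$$\mathcal M^{5/6}g\,e^{i\Theta_s}-\mathcal M'^{5/6}g'e^{i\Theta_s'}\to0\qquad(x\to0^+).$$
As $g\ne0$, the function $e^{i(\Theta_s-\Theta_s')}$ has a limit. A nonzero real combination of $\ln x$ and negative powers of $x$ is continuous and unbounded, so its complex exponential has no limit. Hence $\Theta_s=\Theta_s'$ at $\tau=0$.

**Step 3: the harmonics separate.** Fix a Taylor order below $J$. By Step 2, the coefficient of $U_me^{iP_m}-U_m'e^{iP_m'}$ at that order has the form $B_me^{iP_m^0}$. Here $P^0_m$ is the common phase at $\tau=0$, and $B_m=\sum_{j\ge-j_0}x^jQ_j(\ln x)$ for some finite $j_0$ and polynomials $Q_j$. We know that
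$$\sum_mB_m\,e^{iP^0_m}=0.\tag{16}$$

Let $x\to0$ along the ray $\arg x=\pi/10$, where $ix^{-5}=|x|^{-5}$. Then
$$|e^{iP^0_m}|=\exp\left[(m/2)^{8/3}\,p_5\,|x|^{-5}\,(1+o(1))\right],\qquad p_5>0.$$
If $B_m$ is not identically zero, its first nonzero term shows that $|B_m|$ lies between two powers of $|x|$. The largest $m$ with $B_m\neq0$ would therefore dominate Eq. (16), which is impossible. Thus $U_me^{iP_m}\equiv U_m'e^{iP_m'}$ for each $m$.

**Step 4: the leading coefficients agree.** Let $D=\Theta_s-\Theta_s'$, so that $U_2e^{iD}\equiv U_2'$. Suppose that the first nonzero Taylor term of $D$ is $\tau^lD_l$, with $1\le l<J$. Then $iD_l\,U_2|_{\tau=0}$ equals the coefficient of $\tau^l$ in $U_2'-U_2$. As $x\to0^+$ the former is unbounded, while the latter is bounded by Eq. (15). Hence $D\equiv0$, and $p_j\equiv p_j'$ for all $j$.

The coefficient $p_5$ determines $\mathcal M$ with nonzero derivative. At fixed $\mathcal M$, Eq. (4) gives
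$$\frac{\partial p_3}{\partial\nu}\propto\nu^{-7/5}\left(\frac{11}{3}\nu-\frac{743}{378}\right)<0\qquad(0<\nu\le1/4).$$
So $(\mathcal M,\nu)$ is a Lipschitz function of $(p_5,p_3)$ on $\Lambda$, and $\mathcal M\equiv\mathcal M'$, $\nu\equiv\nu'$.

We also have $P_m\equiv P_m'$, and therefore $U_m\equiv U_m'$. The prefactors in Eq. (15) are nonvanishing analytic functions of $\mathcal M$ and $\nu$. It follows that $g\equiv g'$ and $gw\equiv g'w'$, which proves Eq. (14).

Setting $h'=0$ gives $|g|\le C\|h\|$. Compactness gives $\|h\|\le C\sqrt{X^2+Y^2}\le2C|g|$. ∎

The continuation to $x\to0$ is applied to the template formula. It uses no data outside the band.

For a network, let $\mathbf g=(g_k)$, with Euclidean norm $|\mathbf g|$, and define
$$\epsilon=\|h-h'\|/\rho.$$
Apply Lemma 1 to each channel, and use $\mathbf g(w-w')=(\mathbf gw-\mathbf g'w')-(\mathbf g-\mathbf g')w'$. This gives
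$$|\mathbf g-\mathbf g'|\le C\epsilon|\mathbf g|,\qquad|w-w'|\le C\epsilon.\tag{17}$$

The next lemma removes the inclination from each channel separately. For $c\neq0$, define
$$z_k=a\,e^{2i\varphi}\left(F_+^k+i\,\mathrm{sgn}(c)\,F_\times^k\right).\tag{18}$$

**Lemma 2.** *There is a constant $C_0$ such that, if $c\neq0$ and $\epsilon\le c^2/C_0$, then $c'\ne0$ and*
$$|\mathbf z-\mathbf z'|\le C\epsilon\,|\mathbf z|/c^2.\tag{19}$$

*Proof.* With $\mu_\pm=(1\pm|c|)^2/4$, Eq. (8) reads $\mathbf g=\mu_+\mathbf z+\mu_-e^{4i\varphi}\mathbf z^*$. Combine this with its complex conjugate and use $\mu_+^2-\mu_-^2=b|c|$. The result is
$$b|c|\,\mathbf z=\frac{(1+|c|)^2}{4}\,\mathbf g-\frac{w^2}{4(1+|c|)^2}\,\mathbf g^*.\tag{20}$$

Since $c^2=1-|w|$, Eq. (17) gives $|c^2-c'^2|\le C\epsilon$. For $C_0$ large enough, $c'^2\ge c^2/2$. Also $\big||c|-|c'|\big|\le C\epsilon/|c|$.

Between the two sources, $b|c|$ therefore changes by at most $C\epsilon/|c|$. The right side of Eq. (20) changes by at most $C\epsilon|\mathbf g|/|c|$. As $|\mathbf g|\le|\mathbf z|$, subtraction yields
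$$b'|c'|\,|\mathbf z-\mathbf z'|\le C\epsilon|\mathbf z|/|c|.$$
Finally, $b'|c'|\ge|c|/\sqrt8$. ∎

We now include noise. As estimator we take any parameter point whose log-likelihood is within $1$ of its supremum, such as the maximum-likelihood point. Its signal and distance are $\hat h$ and $\hat d_L$.

**Lemma 3.** *For every source and every $t\ge0$, one has $\|\hat h-h\|\le C(1+t)$ with probability at least $1-e^{-t^2/2}$.*

*Proof.* Let $Z$ be the supremum of $(n|\xi)$ over all $\xi$ with $\|\xi\|\le1$ and $\|\partial_f\tilde\xi\|\le C$, where $C$ is the constant in Eq. (14). This class contains every normalized difference of two templates. The definition of the estimator gives
$$\|\hat h-h\|^2\le2(n|\hat h-h)+2\le2Z\|\hat h-h\|+2,$$
so $\|\hat h-h\|\le2Z+\sqrt2$.

Expand each $\tilde\xi_k$ in the cosine basis $e_j$ of the band. Its coefficients obey $\sum_{k,j}(1+j^2)|\xi_{kj}|^2\le C$. By the Cauchy–Schwarz inequality,
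$$Z^2\le C\sum_{k,j}\frac{(n_k|e_j)^2+(n_k|ie_j)^2}{1+j^2}.$$
The numerators have bounded means, so $\mathbb EZ\le C$. For the supremum of a bounded centered Gaussian process with variances at most $1$, the Borell–TIS inequality [19] states that $\Pr(Z>\mathbb EZ+t)\le e^{-t^2/2}$. ∎

### B. Role of the alignment factor: the sharp law

Define
$$\mathcal D=\min\left\{1,\ \frac1{\rho\,(\alpha+\cos^2\iota)}\right\}.\tag{21}$$

**Theorem 1.** *Consider the network (7), with known sky position. The following hold with a constant $C$ that is independent of $\alpha$ and of the source.*

*(a) Any two sources satisfy*
$$(\alpha+\cos^2\iota)\,\Delta(d_L,d_L')\le C\,\|h-h'\|/\rho.\tag{22}$$

*(b) For every source and every $t\geq0$, one has $\Delta(\hat d_L,d_L)\le C(1+t)\mathcal D$ with probability at least $1-e^{-t^2/2}$.*

*(c) Take any source with $\psi=\pi/8$. There is a second source, with the same $\lambda$ and with $\mathcal D/C\le\mathcal D'\le C\mathcal D$, such that every estimator has error $\Delta\geq\mathcal D/C$ with probability at least $0.3$ for one of the two.*

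*Proof.* (a) It suffices to prove $\alpha\Delta\le C\epsilon$ and $c^2\Delta\le C\epsilon$.

For the first bound, let $\alpha>0$. We have $R,L=(g_1\mp ig_2/\alpha)/2$ and $|\mathbf g|\le\sqrt2\,a$. Equations (13) and (17) then give
$$|ab-a'b'|\le|R-R'|+|L-L'|\le C\epsilon a/\alpha,\qquad|b-b'|\le C\epsilon.$$
Since $b'(a-a')=(ab-a'b')+a(b'-b)$ and $b'\ge1/2$, we obtain $\Delta\le C\epsilon/\alpha$.

The second bound is trivial if $c=0$ or $\epsilon>c^2/C_0$, because $\Delta\le1$. Otherwise Lemma 2 applies. By Eq. (7), $|\mathbf z|=a\sqrt{1+\alpha^2}$ for every $\psi$, so Eq. (19) gives $|a-a'|/a\le C\epsilon/c^2$.

(b) Combine part (a), Lemma 3 and $\Delta\le1$.

(c) Let $a'=(1+\eta)a$ with $0<\eta\le1$, so that $\Delta(d_L,d'_L)\ge\eta/3$. We construct a second source with
$$\|h-h'\|\le C\rho\,\eta\,(\alpha+c^2).\tag{23}$$
If $c^2\ge1/2$, change nothing else. Then $\|h-h'\|=\rho\eta$.

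If $c^2<1/2$, keep $\lambda$ and $\varphi$, and choose $\psi'\in[\pi/8,\pi/4)$ and $\iota'$ such that
$$\cos2\psi'=\frac{1}{\sqrt2\,(1+\eta)},\qquad c'=\frac{c}{\sqrt{2(1+\eta)^2-1}}.$$
This leaves $a\cos2\psi$ and $ac\sin2\psi$ unchanged. Channel 1 therefore changes only through $\sin\iota$ in the amplitudes $A_m^{+,\times}$. Since $0\le c^2-c'^2\le6\eta c^2$ and $\sin\iota\ge1/\sqrt2$, that change has norm at most $Ca\eta c^2$. The change in channel 2 has norm at most $C\alpha a\eta$. Lemma 1 and $|g_1|\ge a/\sqrt8$ give $a\le C\rho$, which proves Eq. (23).

In both cases $\rho'$ is comparable to $\rho$, and $c^2/7\le c'^2\le c^2$. Hence $\mathcal D'$ is comparable to $\mathcal D$. Choose $\eta=\mathcal D/C$ so that $\|h-h'\|\le1$, and apply the two-point argument. ∎

The theorem has three consequences.

1. **The rate does not depend on the mass ratio.** For an equal-mass, face-on binary, the 1PN amplitudes improve the error from order $\rho^{-1/2}$ at best to order $1/\rho$.
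2. **One interferometer attains this rate.** Away from edge-on orientations, the second polarization is not needed.
3. **The alignment factor affects the rate only for $|\cos\iota|\lesssim\sqrt\alpha$.** There the error is of order $\min\{1,1/(\rho\alpha)\}$, however many harmonics are included.

The third point is consistent with the edge-on runs of Ref. [13]. Recovery failed there at $\rho\alpha\simeq1.2$ and succeeded at $\rho\alpha\simeq4$ and $6$.

### C. Unknown sky position: large networks and ET

Lemma 1 allows the two sources to have different antenna patterns and arrival times. Equation (17) and Lemmas 2 and 3 therefore remain valid when the sky position is also estimated.

In general $F^k_{+,\times}=D^k_{ij}e^{ij}_{+,\times}$, where $D^k$ is the symmetric trace-free detector tensor and $e_{+,\times}$ are the polarization tensors. With equal, independent noises, the ET triangle is equivalent to two channels. For zenith angle $\theta$ and azimuth $\beta$ their responses are, up to a common constant,
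$$\begin{aligned}
F_+^1+iF_\times^1&=e^{2i\psi}\left(\cos^4\tfrac\theta2\,e^{2i\beta}+\sin^4\tfrac\theta2\,e^{-2i\beta}\right),\\
F_+^2+iF_\times^2&=ie^{2i\psi}\left(\cos^4\tfrac\theta2\,e^{2i\beta}-\sin^4\tfrac\theta2\,e^{-2i\beta}\right).
\end{aligned}\tag{24}$$
The sky degeneracies of this response were analyzed by Marsat, Baker and Dal Canton [20].

**Theorem 2.** *Let the sky position be unknown.*

*(a) If the tensors $D^k$ span the five-dimensional space of symmetric trace-free tensors, then $\Delta\le C\epsilon$ for any two sources.*

*(b) For the triangle (24) and $\cos\iota\ne0$,*
$$\Delta\le C\min\left\{\frac{\sqrt\epsilon}{|\cos\iota|},\ \frac{\epsilon}{\cos^2\iota\,\sin^2\theta}\right\}.\tag{25}$$

*With probability at least $1-e^{-t^2/2}$, the estimator $\hat d_L$ obeys these bounds with $\epsilon$ replaced by $(1+t)/\rho$.*

*(c) For the triangle, at every mass ratio, no estimator can guarantee an error below order $\rho^{-1/2}$ near $\sin\theta=0$. At $\cos\iota=0$ the signal does not determine the distance.*

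*Proof.* (a) We have $g_k=D^k_{ij}E^{ij}$, with $E=ae^{2i\varphi}(be_++ice_\times)$. By the spanning assumption, $E$ is a fixed linear function of $\mathbf g$. Since $|\mathbf g|\le Ca$, Eq. (17) gives $|E-E'|\le C\epsilon a$. For every sky position,
$$|E|^2=2a^2(b^2+c^2)=2a^2\left[(1-|w|/2)^2+1-|w|\right].$$
The bracket is Lipschitz in $w$ and lies in $[1/4,2]$. Hence $|a-a'|\le C\epsilon a$.

(b) The bound is trivial if $\epsilon>c^2/C_0$. Otherwise let $y_\pm=|z_1\pm iz_2|/2$. By Eq. (24), these two numbers are $a\cos^4(\theta/2)$ and $a\sin^4(\theta/2)$, in some order. Therefore
$$\sqrt a=\sqrt{y_+}+\sqrt{y_-},\qquad\sqrt{y_\pm}\ge\tfrac14\sqrt a\,\sin^2\theta.$$
Lemma 2 gives $|y_\pm-y_\pm'|\le C\epsilon a/c^2$. Equation (25) follows from $\Delta\le2|\sqrt a-\sqrt{a'}|/\sqrt a$ and
$$|\sqrt y-\sqrt{y'}|\le\min\left\{\sqrt{|y-y'|},\ |y-y'|/\sqrt y\right\}.$$
The statement about $\hat d_L$ follows from Lemma 3.

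(c) Move a source from $\theta=0$ to $\theta'$, and set $a'=a/\cos^4(\theta'/2)$. In each channel, $a(F_++iF_\times)$ changes by a term of modulus $a\tan^4(\theta'/2)$. Since $|\mathbf g|\ge a/2$ at the zenith, we get $\|h-h'\|\le C\rho\tan^4(\theta'/2)$. Choose $\tan^4(\theta'/2)=1/(C\rho)$. For $\rho\ge1$ this gives $\Delta$ of order $\rho^{-1/2}$, and the two-point argument applies. The case $\theta=\pi$ is analogous.

At $c=0$, the signal depends on $(a,\theta,\beta,\psi)$ only through $a(F_+^1,F_+^2)$. The vector $(F_+^1,F_+^2)$ ranges over the whole unit disk. Every smaller distance thus reproduces the signal exactly for suitable angles. ∎

### D. Face-on binaries: size of the effect

The constants above come from a compactness argument and have no numerical value. We now estimate them for a face-on source with known sky position and zero noise. **This subsection is an approximate calculation, and the theorems do not depend on it.**

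#### 1. Three regimes

Following Refs. [8, 9], keep only the $(2,2)$, $(3,3)$ and $(4,4)$ modes and neglect their mutual overlaps. Let $r_3\sin\iota'$ and $r_4\sin^2\iota'$ be the SNRs of the last two modes of a template, relative to the first. Put $u=\tan^2(\iota'/2)$.

The source has $\mathbf g\propto(1,i\alpha)$. The template has $\mathbf g'=R'(1,i\alpha)+L'(1,-i\alpha)$, with $|L'/R'|=u^2$. The sine of the angle between these two basis vectors is $\kappa=2\alpha/(1+\alpha^2)$ [9].

Split the template into its quadrupole part $h'_\parallel$ along $(1,i\alpha)$ and an orthogonal remainder. Using $\sin^2\iota'=4u/(1+u)^2$, we find
$$\|h'-h\|^2=\|h'_\parallel-h\|^2+\|h'_\parallel\|^2\left(\kappa^2u^4+16r_4^2u^2+4r_3^2u\right)[1+O(u)].\tag{26}$$
At high SNR the first term enforces $\|h'_\parallel\|\simeq\rho$. An isotropic prior is flat in $u$ to leading order. At fixed $\lambda'$, the posterior near the face-on orientation is then
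$$p(u)\propto\exp\left[-\rho^2\left(\tfrac12\kappa^2u^4+8r_4^2u^2+2r_3^2u\right)\right].\tag{27}$$
The inclination lowers the inferred distance by the fraction $1-(1+u)^{-2}\simeq2u$. Scatter from the amplitude and the masses comes in addition.

When one term dominates Eq. (27), the quantiles follow from a gamma distribution of shape $1/4$, a half-normal distribution or an exponential distribution, respectively:

| Dominant term | Median of $2u$ | 95% limit on $u$ | Scaling of $\iota'$ |
|---|---|---|---|
| Second polarization | $1.09\,(\kappa\rho)^{-1/2}$ | $1.25\,(\kappa\rho)^{-1/2}$ | $\rho^{-1/4}$ |
| $(4,4)$ mode | $0.34\,(r_4\rho)^{-1}$ | $0.49\,(r_4\rho)^{-1}$ | $\rho^{-1/2}$ |
| $(3,3)$ mode | $0.69\,(r_3\rho)^{-2}$ | $1.50\,(r_3\rho)^{-2}$ | $\rho^{-1}$ |

With $\kappa=1$, the first row gives inclination limits of $56^\circ$ at $\rho=20$ and $39^\circ$ at $\rho=100$. The ET recoveries without higher modes in Ref. [13] give $53^\circ$ and $40^\circ$. For $q=0.1$ with higher modes, their limit falls from $21^\circ$ to $10^\circ$ when the SNR doubles, as the third row predicts.

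For equal masses and spins, $r_3=0$. The median in the second row then falls below that in the first when $\rho$ exceeds
$$\rho_*\simeq0.1\,\kappa/r_4^2\simeq0.9\,\kappa/\langle v^4\rangle.\tag{28}$$
The last form uses $r_4=\langle v^4\rangle^{1/2}/3$ from Eq. (5), where the average has weight $f^{-7/3}/S$.

Heavy black-hole binaries with $\langle v^4\rangle^{1/4}$ between $0.4$ and $0.3$ have $\rho_*$ between about $35\kappa$ and $110\kappa$. Binary neutron stars, with $\langle v^4\rangle^{1/4}\sim0.1$, have $\rho_*\sim10^4\kappa$. The nearly equal-mass black-hole runs of Ref. [13], at $\rho\le150$, thus lie around this threshold. Their neutron-star runs lie far below it.

#### 2. Nearly equal masses: the bias in the mass ratio

For a true value $q\simeq0.8$, Ref. [13] reports posterior medians of $0.83$ at $\rho=20$ and $0.90$ at $\rho=100$. The authors suggest a parameter-volume effect, which Eq. (26) makes quantitative.

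Integration over $u$ multiplies the quadrupole-only posterior of $\lambda'$ by the integral $V$ of the exponential in Eq. (27). For $\rho\gg\rho_*$,
$$V=\frac{\sqrt{\pi/32}}{\rho\,r_4}\,e^{y^2}\mathrm{erfc}(y),\qquad y=\frac{\rho\,r_3^2}{\sqrt8\,r_4}.\tag{29}$$
At leading PN order [14], $r_3=\frac98(3/2)^{1/3}\delta\,\langle v^2\rangle^{1/2}$. For small $\delta$ this gives
$$y\simeq1.76\,\rho\,\delta^2\,\frac{\langle v^2\rangle}{\langle v^4\rangle^{1/2}}.\tag{30}$$

The weight $V$ has a peak at equal masses, of width $\delta\propto\rho^{-1/2}$, and falls as $\delta^{-2}$ outside it. Relative to a fixed $\delta\neq0$, equal masses are favored by a factor that approaches $\sqrt\pi\,y$ and so grows linearly with the SNR.

For masses of $36\,M_\odot$ and $29\,M_\odot$ at $\rho=100$, setting the moment ratio in Eq. (30) to one gives $y\simeq2$ and a factor of about $4$. This value is only indicative, since it uses inspiral amplitudes. It shows how the bias can grow with the SNR until the phase evolution excludes equal masses.

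## V. Discussion and conclusions

For non-precessing PN inspirals with known sky position, the optimal fractional distance error is of order $\min\{1,1/[\rho(\alpha+\cos^2\iota)]\}$, in the worst case over the polarization angle. The result holds at every mass ratio, with all intrinsic parameters unknown, and includes the points where the Fisher matrix is singular. Mass asymmetry, the condition identified in Ref. [13], lowers the SNR at which higher modes become useful but is not needed for the optimal rate.

Without a known sky position, five detectors with independent responses retain the $1/\rho$ rate for all sources. A single triangle retains it away from its axis and from edge-on orientations. Within the response model used here, no number of harmonics removes these two exceptions.

The constant $C$ is finite but has not been computed, and it can be large. Equation (28) suggests that the gain at equal masses is within reach of ET for loud black-hole binaries, but not for typical neutron-star binaries.

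The proofs assume circular orbits, aligned spins, constant antenna patterns and an exact waveform model. The upper bounds need the form (2) only on a sub-band, with $\rho$ the SNR in that sub-band. We have not checked the hypotheses for calibrated models such as `IMRPhenomXHM`. Natural next steps are explicit constants for such models, and the inclusion of the Earth's rotation, which may lift the two exceptions of the triangle.
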